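\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[text={6.1in,8.5in},centering]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}

\title{Holeyominoes by pigeonhole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
How many holes fit inside a $d$-dimensional polyomino with $n$ tiles? Malen, Manin and Rold\'an showed that the answer is $\frac{d-1}{d}n-\Theta(n^{(d-1)/d})$. We give a short, self-contained proof, with explicit bounds for every $n$. The lower bound comes from one linear form and the pigeonhole principle. The same argument also produces optimal polyominoes in tori, and shows that for large $n$ the implied constants can be taken independent of $d$.
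\end{abstract}

\maketitle

\section{Introduction}
Polyominoes, introduced by Golomb \cite{Golomb}, are shapes made by gluing unit squares, or more generally unit cubes, along whole faces. A face used for gluing cannot also border a hole, so staying connected competes with enclosing many holes. In the plane, Kahle and Rold\'an \cite{KaR} showed that the best polyominoes have about one hole for every two tiles, and Malen and Rold\'an \cite{MaR} found the exact maximum. Variants for deep holes and for hyperbolic tessellations are studied in \cite{BU,EPR}. The asymptotics in every dimension were determined by Malen, Manin and Rold\'an \cite{MMR}, and our purpose is to give a simpler proof of their theorem.

\subsection{Definitions and results}
Fix $d\geq2$. We identify the cubes of the unit tessellation of $\R^d$ with the points of $\Z^d$, and call them \emph{cells}. The \emph{neighbors} of a cell $x$ are the cells $x\pm\e_i$, and connectedness of a set of cells refers to this relation. A \emph{polyomino} is a finite, nonempty, connected set of cells, called its \emph{tiles}; all other cells are \emph{empty}. Its \emph{holes} are the finite connected components of the set of empty cells. These correspond to the bounded components of its complement in $\R^d$, because the cubes through any point of that complement are all empty and form a connected set. Let $f_d(n)$ be the largest number of holes in a polyomino with $n$ tiles.

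\begin{thm}[\cite{MMR}] \label{thm:main}
For every fixed $d\geq2$, we have $f_d(n)=\frac{d-1}{d}n-\Theta\bigl(n^{\frac{d-1}{d}}\bigr)$.
\end{thm}

We prove this in the explicit form
\begin{equation} \label{eqn:main}
n^{\frac{d-1}{d}}-\frac1d\;\leq\;\frac{d-1}{d}n-f_d(n)\;\leq\;5(d-1)\,n^{\frac{d-1}{d}}\qquad\text{for all }n\geq1.
\end{equation}
The left side is at least $\frac12n^{\frac{d-1}{d}}$, so \eqref{eqn:main} implies the theorem.

Our polyominoes have the design found in \cite{MMR}: a checkerboard, tied to an outer shell by solid columns. In that paper the columns are placed using a perfect error-correcting code of Golomb and Welch \cite{GW}, and the tiles are counted by cutting the region into period blocks. An explicit bound for general $n$ then comes from a lemma on the shells of lexicographically ordered unions of blocks. We obtain a congruent pattern from a single labeling of the cells, and replace the count by the pigeonhole principle. No packing property and no period blocks are needed, so the region can have any size and shape. For the upper bound we use the face count of \cite{KaR,MMR}, and replace its appeal to the isoperimetric inequality by a few lines of direct argument.

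The method has two further consequences. First, it gives a one-paragraph proof of the other theorem of \cite{MMR}, which concerns \emph{toric polyominoes}: connected sets of cells in the quotient of $\R^d$ by a lattice $\Lambda\subset\Z^d$.

\begin{thm}[\cite{MMR}] \label{thm:tori}
For infinitely many lattices $\Lambda\subset\Z^d$, the torus $\R^d/\Lambda$ contains a toric polyomino with $\frac{d}{2d-1}\det(\Lambda)$ tiles and $\frac{d-1}{2d-1}\det(\Lambda)$ holes.
\end{thm}

Second, where \eqref{eqn:main} has the constant $5(d-1)$, the bound in \cite{MMR} has $4(d-1)$ together with a lower-order error. Changing the shape of the region removes the dependence on $d$ altogether.

\begin{thm} \label{thm:round}
If $n$ is sufficiently large in terms of $d$, then $f_d(n)\geq\frac{d-1}{d}n-33\,n^{\frac{d-1}{d}}$.
\end{thm}

Section \ref{sec:labels} describes the labeling, Section \ref{sec:lower} uses it to bound $f_d(n)$ from below, and Section \ref{sec:upper} bounds it from above. These three sections form the whole proof of Theorem \ref{thm:main}. Theorems \ref{thm:tori} and \ref{thm:round} are proved in Sections \ref{sec:tori} and \ref{sec:round}.

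\section{Labeling the checkerboard} \label{sec:labels}

Let $q=2d-1$ and
\[\lambda(x)=x_1+3x_2+5x_3+\cdots+qx_d.\]
The \emph{label} of the cell $x$ is $\lambda(x)$ modulo $2q$. Since the modulus is even, each label has a parity. A step to a neighbor changes $\lambda$ by one of $\pm1,\pm3,\ldots,\pm q$, and these numbers represent all the odd residues modulo $2q$. A step in the direction $\e_d$ adds $q$, which is half the modulus. Therefore:
\begin{itemize}
\item[(A)] The labels of the neighbors of a cell are exactly the residues of parity opposite to its own label.
\item[(B)] Along a \emph{column} $x+\Z\e_d$, the labels alternate between two residues of opposite parity.
\end{itemize}
The form $\lambda$ is a variant of the check sum $\sum ix_i$ of \cite{GW}. Taken modulo $4d$ rather than $4d-2$, it defines a code of Etzion, Vardy and Yaakobi \cite{EVY}.

\section{Building polyominoes using labels} \label{sec:lower}

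A \emph{shell} for a finite nonempty set of cells $D$ is a finite connected set $S$, disjoint from $D$, such that every neighbor of a cell of $D$ lies in $D\cup S$. Write $\rho=\frac{d-1}{2d-1}$, so that $\rho<\frac12$ and $\frac{\rho}{1-\rho}=\frac{d-1}{d}$.

\begin{prop} \label{prop:build}
If $S$ is a shell for $D$, then $f_d(n)\geq\rho|D|$ for every $n\geq|D\cup S|-\rho|D|$.
\end{prop}
\begin{proof}
For each residue $r$ modulo $2q$, let $H_r$ consist of the cells of $D$ whose label has the same parity as $r$ but is not $r$. Every cell of $D$ lies in $q-1$ of these $2q$ sets, so for some $r$ we have
\[|H_r|\geq\frac{q-1}{2q}|D|=\rho|D|.\]
Let $P=(D\cup S)\setminus H_r$; see Figure \ref{fig:labels}. By (A), all neighbors of a cell of $H_r$ lie in $P$, so each cell of $H_r$ is a hole by itself.

To see that $P$ is connected, we walk from any of its cells in $D$ to the connected set $S$, stopping as soon as we arrive. If the starting label is not $r$, then it has the opposite parity, and by (A) we can step to a neighbor labeled $r$. From a cell labeled $r$ we walk along its column, which avoids $H_r$ by (B). The first cell we reach outside $D$ lies in $S$.

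Thus $P$ is a polyomino with at most $n$ tiles and at least $\rho|D|$ holes. Stacking extra tiles on a highest tile of $P$ brings the total to $n$ and leaves the holes intact.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\fill[black!60] (0,0) rectangle (12,7);
\foreach \x in {1,...,10} {
  \foreach \y in {1,...,5} {
    \pgfmathtruncatemacro{\lab}{mod(\x+3*\y,6)}
    \def\cellcolor{black!20}
    \ifnum\lab=2 \def\cellcolor{white}\fi
    \ifnum\lab=4 \def\cellcolor{white}\fi
    \fill[fill=\cellcolor] (\x,\y) rectangle ++(1,1);
    \node at (\x+0.5,\y+0.5) {\small\lab};
  }
}
\draw (0,0) grid (12,7);
\end{tikzpicture}
\caption{The polyomino $P$ for $d=2$ and $r=0$. The shell is dark, and the holes, labeled $2$ and $4$, are white.}
\label{fig:labels}
\end{figure}

We now take $D$ to be a cube. Given $n$, define $t>0$ by $(1-\rho)t^d=n$, so that $t\geq n^{1/d}$ and $\rho t^d=\frac{d-1}{d}n$. If $t\geq5$, let
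\[m=\lfloor t\rfloor-4,\qquad D=\{1,\ldots,m\}^d,\qquad S=\{0,\ldots,m+1\}^d\setminus D.\]
Then $S$ is a shell for $D$: it is the union of $2d$ flat walls, and any two nonparallel walls meet. By convexity, and since $\rho<\frac12$,
\[|D\cup S|=(m+2)^d\leq\rho m^d+(1-\rho)(m+4)^d\leq\rho|D|+n.\]
Proposition \ref{prop:build} and Bernoulli's inequality now give
\[f_d(n)\geq\rho(t-5)^d\geq\rho t^d\Bigl(1-\frac{5d}{t}\Bigr)\geq\frac{d-1}{d}n-5(d-1)n^{\frac{d-1}{d}}.\]
If $t<5$, the last expression is negative and the bound is trivial. This proves the second inequality of \eqref{eqn:main}.

\section{Upper bound} \label{sec:upper}

Let $P$ be a polyomino with $n$ tiles and $h$ holes, and let $L$ be the number of axis-parallel lines $x+\Z\e_i$ that meet $P$. We sort the $dn$ pairs $(x,i)$, with $x\in P$ and $1\leq i\leq d$, according to where the cell $x+\e_i$ lies.
\begin{itemize}
\item It is a tile for at least $n-1$ pairs, because $P$ is connected.
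\item It is in a hole for at least $dh$ pairs. Indeed, for each hole and each $i$, a cell of the hole with least $i$th coordinate has the form $x+\e_i$ with $x\in P$.
\item It is empty and in no hole for at least $L$ pairs, given by the last tile on each line.
\end{itemize}
Hence
\begin{equation} \label{eqn:count}
dn\geq(n-1)+dh+L.
\end{equation}

It remains to show that $L\geq dn^{\frac{d-1}{d}}$. This is a known consequence of the Loomis--Whitney inequality \cite{LW}. The following direct argument is a discrete version of Gromov's proof of the isoperimetric inequality \cite{Gromov} by means of the Knothe map \cite{Knothe}.

For $x\in P$, let $p_i(x)$ be the number of tiles that agree with $x$ in the first $i$ coordinates, so that $p_0(x)=n$ and $p_d(x)=1$. The tiles on a line in the direction $\e_i$ share their first $i-1$ coordinates and have distinct $i$th coordinates. Their numbers $p_i(x)$ therefore count disjoint subsets of a single set of size $p_{i-1}(x)$, and the ratios $p_i(x)/p_{i-1}(x)$ add up to at most $1$ along the line. Summing over all lines and using the inequality of arithmetic and geometric means, we get
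\[L\geq\sum_{x\in P}\sum_{i=1}^d\frac{p_i(x)}{p_{i-1}(x)}\geq\sum_{x\in P}d\Bigl(\frac{p_d(x)}{p_0(x)}\Bigr)^{1/d}=dn^{\frac{d-1}{d}}.\]
With \eqref{eqn:count}, this gives $h\leq\frac{d-1}{d}n-n^{\frac{d-1}{d}}+\frac1d$, which is the first inequality of \eqref{eqn:main}. Theorem \ref{thm:main} is proved.

\section{Toric polyominoes} \label{sec:tori}

\begin{proof}[Proof of Theorem \ref{thm:tori}]
For $k\geq1$, let $\Lambda=\{x\in\Z^d:\lambda(x)\equiv0\bmod 2qk\}$. Since $\lambda(\e_1)=1$, the form $\lambda$ identifies the cells of $\R^d/\Lambda$ with the residues modulo $2qk$, and $\det(\Lambda)=2qk$. Two residues are neighbors when they differ by one of $\pm1,\pm3,\ldots,\pm q$. Take as tiles the odd residues and the multiples of $2q$. The multiples of $q$ are all tiles and form one closed column, and each odd residue neighbors a multiple of $2q$, so the tiles are connected. There are $(q+1)k=\frac{d}{2d-1}\det(\Lambda)$ of them. The other $(q-1)k=\frac{d-1}{2d-1}\det(\Lambda)$ cells are even and have only odd neighbors, so each is a hole.
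\end{proof}

These tori are long and thin. The construction in \cite{MMR}, which uses linear flows, also yields tori that are large in every direction.

\section{Octahedral polyominoes} \label{sec:round}

The factor $d-1$ in \eqref{eqn:main} reflects the $2d$ walls of the cube. A ball in the $\ell^1$ norm has a much smaller shell when $d$ is large.

\begin{proof}[Proof of Theorem \ref{thm:round}]
Let $D_m=\{x\in\Z^d:\|x\|_1\leq m\}$. To show that $S=D_{m+2}\setminus D_m$ is a shell for $D_m$, we need only check that it is connected. Fix $i$ and walk in $S$ as follows. At norm $m+1$, move $x_i$ one step away from zero, upward if $x_i=0$. At norm $m+2$, move some other nonzero coordinate one step toward zero. The walk ends at $\pm(m+2)\e_i$. Taking $i=1$ joins every cell of $S$ to one of $\pm(m+2)\e_1$, and taking $i=2$ joins both of these to $(m+2)\e_2$.

The size $v(m)=|D_m|=\sum_{k=0}^d2^k\binom dk\binom mk$ is a polynomial in $m$ with leading term $(2m)^d/d!$. Since $d!>(d/e)^d$,
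\[\lim_{m\to\infty}\frac{v(m+3)-v(m)}{v(m)^{\frac{d-1}{d}}}=\frac{6d}{(d!)^{1/d}}<6e.\]
Given a large $n$, let $m$ be the largest integer with $v(m+2)-\rho v(m)\leq n$. Then $m$ is large too, $v(m)\leq2n$, and
\[n<v(m+3)-\rho v(m+1)\leq(1-\rho)v(m)+6e\,v(m)^{\frac{d-1}{d}}\leq(1-\rho)v(m)+33\,n^{\frac{d-1}{d}}.\]
Multiplying by $\frac{d-1}{d}$ and applying Proposition \ref{prop:build}, we conclude that
\[f_d(n)\geq\rho v(m)\geq\frac{d-1}{d}n-33\,n^{\frac{d-1}{d}}.\qedhere\]
\end{proof}

In every dimension, then, the limit points of $\bigl(\frac{d-1}{d}n-f_d(n)\bigr)/n^{\frac{d-1}{d}}$ lie between $1$ and $33$. We do not know whether this ratio converges when $d\geq3$.

\end{document}
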